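\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}

\title[Fredholm modules for simple $C^*$-algebras]{Finitely summable Fredholm modules\\[6pt] and spectral triples for simple $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\ket}[1]{\left|#1\right>}
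\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\begin{abstract}
We prove that every K-homology class of a separable, unital, simple $C^*$-algebra is represented by a Fredholm module whose commutators have finite rank on a dense subalgebra. If the algebra is quasidiagonal and infinite dimensional, every class also comes from regular spectral triples, of any dimension $d\geq 0$ in the even case and of any dimension $d\geq 1$ in the odd case. In contrast, no non-zero odd class of $C(\T)\otimes\cO_\infty$ is finitely summable on any dense subalgebra.
\end{abstract}

\maketitle

\tableofcontents

% ----------------------------------------------------------------------
\section{Introduction}\label{se:intro}

For simple $C^*$-algebras we solve the problem of representing K-homology classes by finitely summable Fredholm modules. Our starting point is the work of D'Andrea and Landi \cite{DL10} on quantum projective spaces. They generate the K-homology of $\CP^n_q$ by $1$-summable modules, however large $n$ is, and propose Dirac operators of every positive dimension, which they expect to be regular. We show that this loss of dimension occurs in great generality.

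Let $A$ be separable, unital, simple and infinite dimensional or, more generally, primitive and antiliminal. We prove the following.
\begin{itemize}
\item[i)] Every K-homology class of $A$ is represented by a Fredholm module with \emph{finite rank} commutators on a dense $*$-subalgebra. Nuclearity is not needed. One subalgebra serves for all classes if the K-homology is countable, or if $A$ satisfies the universal coefficient theorem (UCT). This is Theorem~\ref{thm:bounded}.
\item[ii)] If $A$ carries one finitely summable spectral triple, then every class is represented by a regular one. If $A$ is quasidiagonal, even classes are realized in every dimension $d\geq0$ and odd classes in every dimension $d\geq1$ (Theorem~\ref{thm:unbounded}). Dimension less than $1$ is possible only for quasidiagonal algebras and, in the odd case, only for classes with zero index pairing (Proposition~\ref{prop:small}).
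\item[iii)] For simple exact algebras satisfying the UCT, Connes' trace obstruction is the only obstruction to the existence of finitely summable spectral triples (Corollary~\ref{cor:connes}).
\end{itemize}
Primitivity cannot be dropped. The antiliminal algebra $C(\T)\otimes\cO_\infty$ is $KK$-equivalent to $C(\T)$, but none of its non-zero odd classes is finitely summable (Theorem~\ref{thm:counter}).

Throughout, $A$ is a separable unital $C^*$-algebra, and representations are unital and act on separable Hilbert spaces. We write $\K$ for the compact operators and $\LL^p$ for the Schatten ideals. In a \emph{Fredholm module} $(\pi,H,F)$ the operator $F$ is self-adjoint and $[F,\pi(a)]\in\K$ for all $a\in A$. In the odd case $F^2=1$. In the even case $H$ is graded, $\pi$ is even, $F$ is odd and $1-F^2$ is a finite rank projection. Every class in $K^j(A)=KK^j(A,\C)$ has such a representative \cite{HR00}. The module is \emph{$p$-summable} if $[F,\pi(a)]\in\LL^p$ for all $a$ in some dense $*$-subalgebra.

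A \emph{spectral triple} $(\A,H,D)$ over $A$ consists of a faithful representation of $A$, a dense $*$-subalgebra $\A$, and a self-adjoint operator $D$ with compact resolvent (odd, in the graded case). The elements of $\A$ must preserve the domain of $D$ and have bounded commutators with $D$. The class of the triple is the one of $\sgn D$. If $N_D(L)$ counts the eigenvalues of $D$ in $[-L,L]$, the \emph{dimension} is
$$
\dim D:=\limsup_{L\to\infty}\frac{\log N_D(L)}{\log L}=\inf\bigl\{p>0:(1+D^2)^{-1/2}\in\LL^p\bigr\}\;.
$$
The triple is \emph{regular} if $\A$ and $[D,\A]$ lie in the domain of all powers of $[|D|,\,\cdot\,]$. It is \emph{$\theta$-summable} if $e^{-tD^2}$ is of trace class for all $t>0$.

Finite summability is the hypothesis under which Connes' character in periodic cyclic cohomology is defined \cite{Con94}. To our knowledge it has so far been established one family of algebras at a time. This was done for AF algebras by Rave \cite{Rav12}, for the odd classes of Cuntz--Krieger algebras by Goffeng and Mesland \cite{GM15}, and for graph algebras, with finite rank commutators, by Crisp \cite{Cri15}. Emerson and Nica \cite{EN18} treat boundary crossed products of hyperbolic groups, and Gerontogiannis \cite{Ger22} treats Ruelle algebras. On the negative side, the exponent needed for an odd sphere grows with its dimension \cite{DV81}, so that an infinite union of spheres has classes which are not finitely summable \cite{GM15}. Puschnigg \cite{Pus11} showed that finitely summable modules over the group ring of a higher rank lattice are essentially trivial. Theorem~\ref{thm:bounded} applies to the reduced $C^*$-algebras of such lattices when they have trivial centre. That obstruction therefore belongs to the group ring, not to its completion.

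For unbounded modules, Connes \cite{Con89} proved that finite summability forces the existence of an amenable trace; see also \cite{Voi90}. Christensen and Ivan \cite{CI06} built triples of arbitrarily small dimension on AF algebras, and Skalski and Zacharias \cite{SZ09} built triples on all quasidiagonal algebras. In these two constructions the K-homology class is not prescribed.

The papers just cited mostly fix an explicit dense subalgebra and look for good operators. We fix the operator, move it to an irreducible representation, and then perturb the elements of the algebra. The subalgebras obtained in this way are not explicit, so our results do not replace those on a given coordinate algebra or group ring. Nor do we claim that our triples metrize the state space. The algebra $C(\CP^n_q)$ itself is of type I and is not covered by the general theorems; we treat it directly in Sec.~\ref{se:cpn}.

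% ----------------------------------------------------------------------
\section{Transitivity}\label{se:trans}

Kadison's transitivity theorem prescribes the action of an element of $A$ on finitely many vectors of an irreducible representation. Blackadar and Kirchberg \cite{BK01} used it to turn approximate commutation with a finite rank projection into exact commutation. We need a version which imposes infinitely many conditions at once.

\begin{df}\label{df:constraint}
Let $H=\bigoplus_iH_i$ be a finite or countable direct sum of Hilbert spaces, and put $M:=\prod_i\B(H_i)$ and $M_0:=M\cap\K(H)$. A \emph{constraint} consists of an ultraweakly closed subspace $\cS\subset M$ and of finite rank projections $E_N\in M$, increasing to $1$, such that $E_N\cS E_N\subset\cS$ for all $N$. We put $\cF:=\bigcup_NE_NME_N$, a dense subspace of $M_0$.

A representation $\pi$ of $A$ on $H$ is \emph{adapted} to the constraint if it is a direct sum of pairwise inequivalent irreducible representations on the spaces $H_i$, and
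$$
\pi(A)\subset\cS+M_0\;.
$$
\end{df}

The first claim of the next lemma is a standard fact, familiar from the theory of nest algebras \cite{FAM79}.

\begin{lemma}\label{le:trans}
For any constraint, $\cS+M_0$ is norm closed. If $\pi$ is adapted, then for every $k\in M_0$ with $\|k\|<\epsilon$ there is $b\in A$ such that
$$
\|b\|<\epsilon\;,\qquad \pi(b)-k\in\cS\;.
$$
\end{lemma}

\begin{proof}
Put $\cS_0:=\cS\cap M_0$. For $k\in M_0$ and $s\in\cS$ we have $E_NsE_N\in\cS_0$ and
$$
\|k-E_NsE_N\|\leq\|k-s\|+\|k-E_NkE_N\|\;,
$$
where the last term tends to zero. Hence the natural map from $Y:=M_0/\cS_0$ to $M/\cS$ is isometric. Its range $(\cS+M_0)/\cS$ is then closed, which is the first claim. We identify $Y$ with this range.

If $\pi$ is adapted, $\Phi(a):=\pi(a)+\cS$ defines a contraction $\Phi:A\to Y$. The dual of $M_0$ is the space of normal functionals on $M$. So $Y^*$ consists of the normal functionals $\omega$ that vanish on $\cS_0$. Such an $\omega$ vanishes on all of $\cS$, because $E_NsE_N\to s$ ultraweakly. It follows that $\Phi^*\omega=\omega\circ\pi$.

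The summands of $\pi$ are irreducible and inequivalent, so $\pi(A)''=M$. By Kaplansky's density theorem, $\|\omega\circ\pi\|=\|\omega\|$. Thus $\Phi^*$ is an isometry. By the Hahn--Banach theorem, $\Phi$ maps the unit ball of $A$ onto a dense subset of the unit ball of $Y$. Successive approximation, as in the open mapping theorem, shows that it maps the open unit ball onto the open unit ball. This is the second claim.
\end{proof}

\begin{prop}\label{prop:dense}
Let $\pi^{(1)},\pi^{(2)},\ldots$ be a finite or infinite sequence of pairwise disjoint representations, adapted to constraints $\cS^{(1)},\cS^{(2)},\ldots$ Then the set of $a\in A$ such that
$$
\pi^{(n)}(a)\in\cS^{(n)}+\cF^{(n)}\qquad\text{for all }n
$$
is dense in $A$.
\end{prop}

\begin{proof}
Fix $a_0\in A$ and $\epsilon>0$. Given $a_{n-1}$, write $\pi^{(n)}(a_{n-1})=s_n+f_n+k_n$, with $s_n\in\cS^{(n)}$, $f_n\in\cF^{(n)}$, $k_n\in M_0^{(n)}$ and $\|k_n\|<2^{-n}\epsilon$. The direct sum of the first $n$ representations is adapted to the direct sum of the first $n$ constraints. Lemma~\ref{le:trans}, applied to $0\oplus\ldots\oplus0\oplus k_n$, gives $b_n\in A$ with $\|b_n\|<2^{-n}\epsilon$ and
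$$
\pi^{(n)}(b_n)-k_n\in\cS^{(n)}\;,\qquad\pi^{(m)}(b_n)\in\cS^{(m)}\quad\text{for }m<n\;.
$$
Put $a_n:=a_{n-1}-b_n$. The element $a:=a_0-\sum_nb_n$ satisfies $\|a-a_0\|<\epsilon$. Since $\cS^{(n)}$ is closed, $\pi^{(n)}(a)\in\cS^{(n)}+f_n$ for all $n$.
\end{proof}

% ----------------------------------------------------------------------
\section{K-homology}\label{se:Khom}

In this section and in the next one, $A$ is \emph{primitive and antiliminal}. This means that it has a faithful irreducible representation whose image contains no non-zero compact operator. All infinite dimensional simple unital algebras have this property. So does $C^*_r(\Gamma)$ for every non-trivial countable group $\Gamma$ with infinite conjugacy classes, since it is weakly dense in a $\mathrm{II}_1$ factor. No faithful representation of such an $A$ has a non-zero compact operator in its image. We use two classical theorems.
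\begin{itemize}
\item[(G)] $A$ has uncountably many pairwise inequivalent faithful irreducible representations (Glimm \cite{Gli61}, Dixmier \cite[\S4.7]{Dix77}).
\item[(V)] If $\rho$ and $\sigma$ are faithful representations of $A$, there are unitaries $W_n$ such that, for every $a\in A$, the operators $W_n\rho(a)W_n^*-\sigma(a)$ are compact and tend to zero in norm (Voiculescu \cite{Voi76}).
\end{itemize}

In order to handle uncountably many classes at once, we work with families. Let $J$ be a finite or countable set. A class $y\in KK^j(A,c_0(J))$ is represented by a family of Fredholm modules $(\pi_i,H_i,F_i)_{i\in J}$ whose direct sum is again a Fredholm module. For $z=(z_i)\in K^0(c_0(J))=\Z^J$, the Kasparov product $yz\in K^j(A)$ is represented by the sum over $i$ of $|z_i|$ copies of the $i$-th module, replaced by its opposite when $z_i<0$. When $J$ is a point we recover ordinary K-homology.

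The next lemma is a variant of Paschke duality (cf.\ \cite[Ch.~8]{HR00}).

\begin{lemma}\label{le:normal}
Every class in $KK^1(A,c_0(J))$ is represented on any prescribed family of faithful representations $(\pi_i)_{i\in J}$. Every class in $KK^0(A,c_0(J))$ is represented on any prescribed family of pairs of faithful representations $(\pi_i^+\oplus\pi_i^-)_{i\in J}$.
\end{lemma}

\begin{proof}
All representations and operators in this proof are families indexed by $J$, and compactness refers to the direct sum over $J$. By (V), applied with increasing accuracy along $J$, any two families of faithful representations are intertwined modulo compacts by a family of unitaries.

In the odd case, add a degenerate cycle to make the representations faithful. After a unitary conjugation they differ from the prescribed ones by compacts. An odd class depends only on the associated extension, so this difference does not affect it.

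In the even case, write a cycle as $(\rho^+,\rho^-,U)$, where $U$ is unitary and intertwines $\rho^+$ with $\rho^-$, both modulo compacts. Denote its class by $[U]$. The usual rotation homotopy gives $[U'U]=[U']+[U]$ for composable cycles. Let $y$ be the given class, and let $W$ be a unitary intertwining $\pi^+$ with $\pi^-$ modulo compacts. Represent $y-[W]$ by a cycle $(\rho^+,\rho^-,U_0)$. Add the degenerate cycle $(\sigma,\sigma,1)$, where $\sigma$ is the sum of infinitely many copies of $\rho^+\oplus\rho^-\oplus\pi^+$. Since $\rho^\pm\oplus\sigma\simeq\sigma$, the result has the form $(\sigma,\sigma,U_1)$. Let $V$ be a unitary intertwining $\pi^+$ with $\sigma$ modulo compacts. Then $(\pi^+,\pi^-,WV^*U_1V)$ has class $[W]+[U_1]=y$. Finally, replace the operator by the partial isometry in its polar decomposition, which is a compact perturbation.
\end{proof}

\begin{lemma}\label{le:uct}
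Suppose that $A$ satisfies the UCT, and let $j\in\{0,1\}$. There are two classes $y_l\in KK^j(A,c_0(J_l))$, $l=1,2$, such that every element of $K^j(A)$ has the form $y_1z_1+y_2z_2$ with $z_l\in\Z^{J_l}$.
\end{lemma}

\begin{proof}
The UCT \cite{RS87} is the natural exact sequence
$$
0\to\Ext(K_{j+1}(A),\Z^{(J)})\to KK^j(A,c_0(J))\to\Hom(K_j(A),\Z^{(J)})\to0\;,
$$
where $\Z^{(J)}$ is the free abelian group on $J$. The product with $z\in\Z^J=\Hom(\Z^{(J)},\Z)$ acts on the outer terms by push-forward.

The group $K_j(A)$ is countable. By a theorem of Stein \cite[\S19]{Fuc70}, it has a free quotient $K_j(A)\to\Z^{(J_1)}$ through which all its homomorphisms to $\Z$ factor. Let $y_1$ be a class inducing this quotient map. Let $y_2\in\Ext(K_{j+1}(A),\Z^{(J_2)})$ be the class of a countable free resolution
$$
0\to\Z^{(J_2)}\to\Z^{(I)}\to K_{j+1}(A)\to0\;.
$$
Given $x\in K^j(A)$, choose $z_1$ so that $x-y_1z_1$ induces the zero map on $K_j(A)$. This difference lies in $\Ext(K_{j+1}(A),\Z)$, and every element of that group is a push-forward of $y_2$.
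\end{proof}

\begin{thm}\label{thm:bounded}
Let $A$ be separable, unital, primitive and antiliminal. For any countable set of classes in $K^0(A)\cup K^1(A)$ there is a dense $*$-subalgebra $\A\subset A$ such that each of these classes is represented by a Fredholm module $(\pi,H,F)$ with
$$
\rk\,[F,\pi(a)]<\infty\qquad\text{for all }a\in\A\;.
$$
If $A$ satisfies the UCT, a single $\A$ has this property for all classes.
\end{thm}

\begin{proof}
Consider countably many classes $y^{(n)}$, each in some group $KK^j(A,c_0(J))$. By (G) and Lemma~\ref{le:normal}, we can represent them by families of modules in which all the representations $\pi_i$ (in the odd case) and $\pi_i^\pm$ (in the even case) are irreducible. We can also arrange that no two of these representations are equivalent, whether in the same family or not.

Fix $n$, and let $(\pi,H,F)$ be the direct sum of the $n$-th family. Let $M$ and $M_0$ be as in Definition~\ref{df:constraint}, for the decomposition of $\pi$ into irreducibles. Put
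$$
\cS:=\{T\in M:TF=FT\}\;.
$$
There are finite rank projections $E_N\in\cS$ increasing to $1$. In the odd case, use an eigenbasis of each $F_i$. In the even case, use a homogeneous basis of $\ker F_i$ together with the planes spanned by $\xi$ and $F_i\xi$, where $\xi$ runs through an orthonormal basis of $H_i^+\ominus\ker F_i$. So $\cS$ is a constraint.

Since $F^3=F$, for every $a\in A$ the operator
$$
\tfrac12\bigl(F^2\pi(a)F^2+F\pi(a)F\bigr)
$$
belongs to $\cS$. It differs from $\pi(a)$ by an element of $M_0$. Hence $\pi$ is adapted. Elements of $\cS+\cF$ have finite rank commutator with $F$. By Proposition~\ref{prop:dense}, the $*$-algebra $\A$ of those $a$ for which $[F,\pi(a)]$ has finite rank for every $n$ is dense in $A$.

Taking each $J$ to be a point, we obtain the first claim. For the second, take the four classes given by Lemma~\ref{le:uct} for $j=0,1$. If $a\in\A$, then in each of the four families $[F_i,\pi_i(a)]$ has finite rank for all $i$ and vanishes for all but finitely many $i$. The module representing $y_1z_1+y_2z_2$ contains finitely many copies of each member of these families. So its commutator with $a$ has finite rank.
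\end{proof}

Adjoining a unit, one sees that the theorem also holds for separable non-unital algebras which are primitive and antiliminal.

% ----------------------------------------------------------------------
\section{On Dirac operators}\label{se:dirac}

We now apply Proposition~\ref{prop:dense} to a constraint of a different kind.

\begin{df}
Let $D$ be self-adjoint with compact resolvent, and let $e_\lambda$ be its eigenprojections. A bounded operator $T$ has \emph{$D$-propagation at most $r$} if $e_\lambda Te_\mu=0$ whenever $|\lambda-\mu|>r$. We denote by $\cS(D)$ the space of operators of $D$-propagation at most $1$.
\end{df}

The operators of finite propagation form a $*$-algebra. The space $\cS(D)$ is ultraweakly closed, and it is stable under compression by the spectral projections $E_N:=\mathbf{1}_{[-N,N]}(D)$.

\begin{lemma}\label{le:prop}
\textup{(a)} If $T$ has finite $D$-propagation, it preserves the domain of $D$, and $[D,T]$ and $[|D|,T]$ are bounded operators of finite $D$-propagation.

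\textup{(b)} If $T$ preserves the domain of $D$ and $[D,T]$ is bounded, then $T$ is a norm limit of operators of finite $D$-propagation.
\end{lemma}

\begin{proof}
(a) Let $T$ have propagation at most $r$, with $r>0$, and let $X$ be either $D$ or $|D|$. Then $T$ has $X$-propagation at most $r$. The operator $X_0:=r\lfloor X/r\rfloor$ differs from $X$ by a bounded operator. With respect to its eigenspaces $T$ is block tridiagonal, say $T=T_{-1}+T_0+T_1$ with $\|T_i\|\leq\|T\|$. On the span of the eigenvectors, which is a core preserved by $T$, we have $[X_0,T]=r(T_1-T_{-1})$. So $T$ preserves the domain and $[X,T]$ is bounded. Each block $e_\lambda[X,T]e_\mu$ is a multiple of $e_\lambda Te_\mu$, which gives the claim on the propagation.

(b) Let $\varphi$ be a Schwartz function with integral $1$ and Fourier transform supported in $[-1,1]$. The operator
$$
T_r:=\int_\R r\varphi(rt)\,e^{itD}Te^{-itD}\,dt
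$$
has propagation at most $r$. Since $\|e^{itD}Te^{-itD}-T\|\leq|t|\,\|[D,T]\|$, we have $\|T_r-T\|=O(1/r)$.
\end{proof}

By (a), a dense $*$-subalgebra acting by operators of finite propagation gives a regular spectral triple. With no further hypothesis on $A$ we obtain $\theta$-summability. The argument is a simple case of Connes' lifting of $\theta$-summable modules \cite[Ch.~IV, \S8]{Con94}.

\begin{prop}\label{prop:theta}
Every K-homology class of $A$ is represented by a regular $\theta$-summable spectral triple.
\end{prop}

\begin{proof}
Take a module as in Theorem~\ref{thm:bounded}. Adding a degenerate module, we may assume that $\pi$ is faithful, and we omit it from the notation. Choose self-adjoint elements $a_1,a_2,\ldots\in\A$ which generate a dense subalgebra. Choose vectors $\xi_1,\xi_2,\ldots$ whose linear span is dense and contains the range of every $[F,a_j]$.

Put $H_0:=\ker F$. Let $H_n$ be the smallest subspace which is invariant under $F$ and the grading, and contains $H_{n-1}$, $\xi_n$ and $a_jH_{n-1}$ for $j\leq n$. Then $\dim H_n\leq6\bigl((n+1)\dim H_{n-1}+1\bigr)$, so $\log\dim H_n=O(n\log n)$. Let $S$ be $0$ on $H_0$ and $n$ on $H_n\ominus H_{n-1}$, and put $D:=FS$. Then $\sgn D=F$, $|D|=S$, and $e^{-tD^2}$ is of trace class for $t>0$.

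The self-adjoint operator $a_j$ has $S$-propagation at most $j$. Also, $[F,a_j]$ is skew-adjoint with range in some $H_N$. Hence only finitely many blocks $e_\lambda a_je_\mu$ with $\sgn\lambda\neq\sgn\mu$ are non-zero. So $a_j$ has finite $D$-propagation, and Lemma~\ref{le:prop}(a) applies.
\end{proof}

Recall that $A$ is \emph{quasidiagonal} if, in some faithful representation $\rho$, there are finite rank projections $P_k$ increasing to $1$ with $\|[P_k,\rho(a)]\|\to0$ for all $a\in A$. This condition is necessary for small dimension.

\begin{prop}\label{prop:small}
If $A$ carries a spectral triple of dimension less than $1$, then $A$ is quasidiagonal. If the triple is odd, its index pairing with $K_1(A)$ is zero.
\end{prop}

\begin{proof}
We have $N_D(L)=o(L)$. So the spectrum of $|D|$ has gaps $(L_k,L_k+k)$, for some increasing sequence $L_k\to\infty$. An operator of finite propagation commutes with $P_k:=\mathbf{1}_{[0,L_k]}(|D|)$ for all large $k$. By Lemma~\ref{le:prop}(b), $\|[P_k,\pi(a)]\|\to0$ for all $a\in A$.

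In the odd case, let $P:=\mathbf{1}_{[0,\infty)}(D)$ and let $w$ be a unitary matrix over $A$. The Fredholm operator $T:=P\pi(w)P$ on the range of $P$ commutes asymptotically with the finite rank projections $PP_k$. It is therefore a norm limit of operators $P_kTP_k+(1-P_k)T(1-P_k)$. For large $k$ the second summand is invertible on the range of $P(1-P_k)$, and the first acts on a finite dimensional space. So $T$ has index zero.
\end{proof}

Call a \emph{gauge} for a representation $\rho$ a self-adjoint operator $S\geq1$ with compact resolvent such that $\rho(A)\subset\cS(S)+\K$.

\begin{lemma}\label{le:gauge}
Let $d\geq0$. Assume that $A$ is quasidiagonal, or that it carries a spectral triple of dimension strictly less than $d$. Then every faithful representation of $A$ has a gauge of dimension $d$.
\end{lemma}

\begin{proof}
By (V), it is enough to find a gauge for one faithful representation.

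Suppose that $A$ is quasidiagonal, with $\rho$ and $P_k$ as above. Pass to a strictly increasing subsequence for which $\sum_k\|[P_k,\rho(a)]\|$ is finite for all $a$ in a countable dense set. Put $P_0:=0$ and $Q_k:=P_k-P_{k-1}$. Then $\rho(a)-\sum_kQ_k\rho(a)Q_k$ is compact for those $a$, and hence for all $a\in A$. So $S:=\sum_k\lambda_kQ_k$ is a gauge whenever $1\leq\lambda_k\to\infty$. Take $\lambda_k:=(\rk P_k)^{1/d}$ if $d>0$, and $\lambda_k:=\exp(\rk P_k)$ if $d=0$.

Suppose now that $A$ carries a triple of dimension $d_0<d$, with operator $D_0$ and representation $\rho$. By Proposition~\ref{prop:small} and the previous case, we may assume that $d_0\geq1$. The operator $S:=1+|D_0|^{d_0/d}$ has dimension $d$. Let $T$ have finite $D_0$-propagation, and put $E:=\mathbf{1}_{[0,L]}(|D_0|)$. The derivative of $t^{d_0/d}$ tends to zero at infinity, so $(1-E)T(1-E)\in\cS(S)$ for large $L$. Thus $T\in\cS(S)+\K$. This space is closed by Lemma~\ref{le:trans}, so it contains $\rho(A)$ by Lemma~\ref{le:prop}(b).
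\end{proof}

\begin{thm}\label{thm:unbounded}
Let $A$ be separable, unital, primitive and antiliminal, and let $d\geq0$. Assume that $A$ is quasidiagonal, or that it carries a spectral triple of dimension strictly less than $d$. Then every class in $K^0(A)$ is represented by a regular spectral triple of dimension $d$, and every class in $K^1(A)$ by a regular spectral triple of dimension $d+1$.
\end{thm}

\begin{proof}
We shall find an operator $D$ of the stated dimension and a faithful representation $\pi$ such that $(\pi,H,\sgn D)$ represents the given class and
\begin{equation}\label{eq:adapted}
\pi(A)\subset(\cS(D)\cap M)+M_0\;.
\end{equation}
In the odd case $\pi$ will be irreducible and $M=\B(H)$. In the even case it will be a sum of two inequivalent irreducible representations $\pi^\pm$, and $M=\B(H^+)\oplus\B(H^-)$.

This is enough. The projections $E_N=\mathbf{1}_{[-N,N]}(D)$ lie in $M$, so $\cS(D)\cap M$ is a constraint, and $\pi$ is adapted to it. Elements of $\cF$ have finite propagation. By Proposition~\ref{prop:dense}, the $*$-algebra of those $a$ for which $\pi(a)$ has finite propagation is dense. By Lemma~\ref{le:prop}(a), it gives a regular spectral triple.

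\smallskip
\emph{The even case.} By (G) and Lemma~\ref{le:normal}, the class is represented by a cycle $(\pi^+,\pi^-,U)$ with $\pi^\pm$ faithful, irreducible and inequivalent. After a finite rank change, $U$ or $U^*$ is an isometry. We treat the first case; in the second, exchange the roles of $H^+$ and $H^-$. Let $S$ be a gauge of dimension $d$ for $\pi^+$, and put
$$
D:=\begin{pmatrix}0&SU^*\\ US&0\end{pmatrix}\;.
$$
Its sign is the operator of the given Fredholm module. Its kernel is the finite dimensional space $\ker U^*$. Its other eigenvectors are $(\xi,\pm U\xi)$, with eigenvalue $\pm\lambda$, where $S\xi=\lambda\xi$. So $\dim D=d$.

Write $\pi^+(a)=s+k$ with $s\in\cS(S)$ and $k$ compact. The operator $s\oplus UsU^*$ kills $\ker D$ and maps $(\xi,\pm U\xi)$ to $(s\xi,\pm Us\xi)$. Hence it lies in $\cS(D)\cap M$. It differs from $\pi^+(a)\oplus\pi^-(a)$ by a compact operator, which proves \eqref{eq:adapted}.

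\smallskip
\emph{The odd case.} Represent the class by $(\rho,H_0,2P-1)$ with $\rho$ faithful, and let $S$ be a gauge of dimension $d$ for $\rho$. On $\ell^2(\Z)$, let $z$ be the shift $\ket{n}\mapsto\ket{n+1}$. Put $\varepsilon(n):=1$ for $n\geq1$ and $\varepsilon(n):=-1$ for $n\leq0$. On $H:=\ell^2(\Z)\otimes H_0$ define
$$
u:=z\otimes P+1\otimes(1-P)\;,\qquad\Pi(a):=u\,(1\otimes\rho(a))\,u^*\;.
$$
The unitary $u$ is the usual Bott loop of $P$. Define $D$ on each summand $\ket{n}\otimes H_0$ by
$$
D:=\varepsilon(n)\max(|n|,S)\;.
$$
For $L\geq1$ we have $N_D(L)=(2\lfloor L\rfloor+1)N_S(L)$. So $D$ has compact resolvent and dimension $d+1$.

The operator $u^*(\sgn D)u$ acts on $\ket{n}\otimes H_0$ as $\varepsilon(n+1)P+\varepsilon(n)(1-P)$. This is $2P-1$ for $n=0$, and it is $\pm1$ for $n\neq0$. Thus $(\Pi,H,\sgn D)$ is unitarily equivalent to the sum of the given module and a degenerate one.

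Since $[P,\rho(a)]$ is compact and $S$ is a gauge, we can write
$$
\Pi(a)=1\otimes s+\sum\nolimits_{m=-1}^1z^m\otimes k_m\;,\qquad s\in\cS(S)\;,\quad k_m\in\K(H_0)\;.
$$
The first term preserves $n$, and the function $\max(|n|,\,\cdot\,)$ is $1$-Lipschitz. So $1\otimes s\in\cS(D)$. Let $E$ be the projection which acts on $\ket{n}\otimes H_0$ as $\mathbf{1}_{[0,|n|]}(S)$. It commutes with $D$, and on its range $D$ is multiplication by $n$. Hence $E(z^m\otimes k_m)E\in\cS(D)$.

If $Q$ is the spectral projection of $S$ for a bounded interval, then $(1-E)(1\otimes Q)$ has finite rank. Approximating $k_m$ in norm by operators $Qk_mQ$, we see that $z^m\otimes k_m-E(z^m\otimes k_m)E$ is compact. Therefore $\Pi(A)\subset\cS(D)+\K$.

By (V), there is a faithful irreducible representation $\pi$ on $H$ with $\pi(a)-\Pi(a)$ compact for all $a$. It satisfies \eqref{eq:adapted}, and $(\pi,H,\sgn D)$ has the same odd class as $(\Pi,H,\sgn D)$.
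\end{proof}

By (G) and Proposition~\ref{prop:dense}, countably many classes and dimensions can again be realized on a single dense subalgebra.

Recall that a tracial state is \emph{amenable} if, in a faithful representation, it extends to a state on $\B(H)$ whose centralizer contains $A$. On a nuclear algebra every tracial state is amenable.

\begin{cor}\label{cor:connes}
Let $A$ be separable, unital, simple, infinite dimensional and exact, and suppose that it satisfies the UCT. The following are equivalent:
\begin{itemize}
\item[a)] $A$ carries a spectral triple of finite dimension;
\item[b)] $A$ has an amenable tracial state;
\item[c)] every even class is represented by regular spectral triples of every dimension $d\geq0$, and every odd class by regular spectral triples of every dimension $d\geq1$.
\end{itemize}
\end{cor}

\begin{proof}
That a) implies b) is Connes' theorem \cite{Con89}. A faithful amenable trace on a separable exact algebra satisfying the UCT is quasidiagonal, by Gabe's extension \cite{Gab17} of the theorem of Tikuisis, White and Winter \cite{TWW17}. On a simple algebra every tracial state is faithful, so b) implies that $A$ is quasidiagonal. Then c) follows from Theorem~\ref{thm:unbounded}. Clearly c) implies a).
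\end{proof}

For instance, on a simple noncommutative $2n$-torus the class of the standard Dirac operator contains regular spectral triples of every dimension $d\geq0$. On a simple noncommutative $(2n+1)$-torus that class has non-zero index pairing, so its possible finite dimensions are exactly the numbers $d\geq1$. We do not know whether a simple algebra with a finitely summable spectral triple must be quasidiagonal.

% ----------------------------------------------------------------------
\section{On central elements}\label{se:centre}

A primitive algebra has trivial centre. When the centre is non-trivial, it commutes exactly with every dense subalgebra, and this gives an obstruction that no change of subalgebra can remove. Recall that $A$ is \emph{properly infinite} if it contains two, and hence three, isometries with orthogonal ranges.

\begin{thm}\label{thm:counter}
If $A$ is properly infinite, every finitely summable odd Fredholm module over $A$ has zero index pairing with every central unitary. In particular $K^1(C(\T)\otimes\cO_\infty)\simeq\Z$, and no non-zero element of this group is finitely summable.
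\end{thm}

\begin{proof}
Let the module be $p$-summable, with $p\geq1$, and omit $\pi$ from the notation. The algebra $\A_p:=\{a\in A:[F,a]\in\LL^p\}$ is dense, and its matrix algebras are stable under holomorphic functional calculus. Approximate a row of three isometries with orthogonal ranges by a row $V_0$ with entries in $\A_p$. Then $V:=V_0(V_0^*V_0)^{-1/2}$ has entries $v_1,v_2,v_3\in\A_p$, and $v_i^*v_j=\delta_{ij}$.

Let $w$ be a central unitary, and put $c:=[F,w]\in\K$. Since $w$ commutes with $v_j$, we have $[c,v_j]=[[F,v_j],w]$. Hence $\|[c,v_j]\|_p\leq2\|[F,v_j]\|_p$. Therefore
$$
V^*cV=c\otimes1_3+e\;,\qquad e_{ij}=v_i^*[c,v_j]\;,\qquad\|e\|_p\leq C\;,
$$
where $C$ does not depend on $w$. Denote singular values by $\mu_0\geq\mu_1\geq\ldots$ For $n\geq1$ we get
$$
\mu_n(c)=\mu_{3n}(c\otimes1_3)\leq\mu_{2n}(V^*cV)+\mu_n(e)\leq\mu_{2n}(c)+Cn^{-1/p}\;.
$$
We iterate this inequality. Since $c$ is compact, $\mu_{2^kn}(c)\to0$, and we obtain
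\begin{equation}\label{eq:uniform}
\mu_n([F,w])\leq\frac{C}{1-2^{-1/p}}\;n^{-1/p}
\end{equation}
for all central unitaries $w$.

Put $P:=\frac12(1+F)$. If $P\xi=\xi$ and $Pw\xi=0$, then $[F,w]\xi=-2w\xi$. The same holds for $w^*$, and $[F,w^*]$ has the same singular values as $[F,w]$. So if $PwP$ has index $m$, at least $|m|$ singular values of $[F,w]$ equal $2$. By \eqref{eq:uniform}, $|m|$ is bounded independently of $w$. The index for $w^k$ is $km$, whence $m=0$.

For the last claim, the unital inclusion $C(\T)\to C(\T)\otimes\cO_\infty$ is a $KK$-equivalence. So the pairing with the central unitary $\mathrm{id}_\T\otimes1$ is an isomorphism from $K^1(C(\T)\otimes\cO_\infty)$ onto $\Z$.
\end{proof}

The K-homology of each of the two factors is generated by modules with finite rank commutators on a dense subalgebra. Thus finite summability of K-homology does not pass to tensor products, even for nuclear algebras with finitely generated K-theory.

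% ----------------------------------------------------------------------
\section{Quantum projective spaces}\label{se:cpn}

We return to the example that motivated this work, and keep the notation of \cite{DL10}. The top Fredholm module of $\CP^n_q$ acts on two copies of $\ell^2(\N^n)$, with $F$ the flip and with representations $\pi_\pm$. These are the sums, over even and odd $k$ respectively, of representations $\pi_k$ supported on subspaces $\cV_k$, $0\leq k\leq n$. We restrict to the closed span of the $\cV_k$, where $\pi_\pm$ are unital. Put $\|m\|:=\max_im_i$ for $m\in\N^n$. We need two facts about the generators $p_{ij}$, $i\leq j$, both taken from \cite[\S2]{DL10}.
\begin{itemize}
\item[1)] The basis vectors $\ket{m}$ of $\cV_k$ satisfy $m_1\leq\ldots\leq m_k$. For $j\leq k$, the operator $\pi_k(p_{ij})$ is a weighted shift which lowers $m_{i+1},\ldots,m_j$ by one, with weight at most $q^{m_j}$ (here $m_0=0$). For $j>k$ it is zero.
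\item[2)] The difference $\pi_+(p_{ij})-\pi_-(p_{ij})$ is a weighted shift with weight at most $q^{\|m\|}$ in modulus. Indeed, the bound given there on $\cV_{k-1}\cap\cV_k$ is $q^{m_k}$, and $m_k=\|m\|$ on that subspace.
\end{itemize}

\begin{prop}
For $d>0$, put $|D|\ket{m}:=(1+\|m\|)^{n/d}\ket{m}$ and $D:=F|D|$. This is a regular spectral triple of dimension $d$ on the coordinate algebra $\A(\CP^n_q)$, in the class of the top Fredholm module.
\end{prop}

\begin{proof}
The number of basis vectors with $\|m\|\leq L$ lies between two positive multiples of $(1+L)^n$. So the dimension is $d$.

If the shift in 1) changes $\|m\|$, then one of the lowered coordinates is maximal, and so $m_j=\|m\|$. Hence $[|D|,p_{ij}]$ is a weighted shift whose weight is at most $q^{\|m\|}$ times a power of $1+\|m\|$. By 2), the same bound holds for $[F,p_{ij}]$, and therefore for $[D,p_{ij}]=F[|D|,p_{ij}]+[F,p_{ij}]|D|$. Such operators remain bounded when multiplied on either side by any power of $|D|$. So $p_{ij}$ and $[D,p_{ij}]$ lie in the domain of all powers of $[|D|,\,\cdot\,]$. Taking adjoints and using the Leibniz rule, we get the same for all elements of $\A(\CP^n_q)$.
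\end{proof}

The maximum cannot be replaced by the sum $m_1+\ldots+m_n$, which is the choice suggested in \cite[\S4]{DL10}, when $n\geq2$ and $d<n$. Indeed $\pi_n(p_{01})$ maps $\ket{1,l,\ldots,l}$ to $q\sqrt{1-q^2}\sqrt{1-q^{2l}}\,\ket{0,l,\ldots,l}$. Its commutator with $(m_1+\ldots+m_n)^{n/d}$ therefore grows like $l^{\,n/d-1}$ on these vectors. With the maximum in place of the sum, the regularity expected in \cite{DL10} holds in every positive dimension.

% ----------------------------------------------------------------------
\end{document}
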